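\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Di}{\Diamond}
\newcommand{\LD}{L^{\Di}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\SC}{\mathrm{SC}_\omega}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Emp}{\mathrm{Emp}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\mo}{\vDash}
\newcommand{\vf}{\varphi}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}

\title{On definability of truth in modal model theory}
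\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider first-order language with a modal operator that means ``in some
extension'' and may occur under quantifiers. Hamkins and Wo\l oszyn showed that,
on the class of graphs, this language interprets set-theoretic truth once an
actuality operator is added. We settle what happens without that operator.
We show in $\ZFC$ that actuality cannot be eliminated. We prove that the
satisfaction relation of modal graph theory is definable in set theory iff the
language has a downward L\"owenheim--Skolem theorem, iff there are cardinals
$\kappa_0<\kappa_1<\dots$ such that each $\kappa_{n+1}$ is $\kappa_n^+$-strongly
compact. If there are no such cardinals, for instance if $V=L$, then the language
interprets set-theoretic truth and expresses every definable hereditary property
of graphs.

\medskip\noindent
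Keywords: \textit{modal model theory, modal graph theory, actuality,
bisimulation, L\"owenheim--Skolem theorem, strongly compact cardinal,
walks on ordinals}
\end{abstract}

\section*{Introduction}

We study first-order languages with a modal operator that refers to extensions
of a model. Modalities of this kind have been investigated for models of set
theory \cite{HL,HLin} and for algebraic and combinatorial structures
\cite{BBL,HW,Wgroups,Worders}. A general framework for them was proposed by
Saveliev and Shapirovsky \cite{SS}; see also \cite{PS}.

\smallskip
Let $T$ be a first-order theory, and let $\Di\vf$ hold in a model of $T$ iff
$\vf$ holds in some larger model of $T$. As long as $\Di$ is applied to sentences
only, the resulting language is tame. It is shown in \cite{SS}, by means of
ultrapowers, that elementary equivalence is a bisimulation for the extension
relation, and a downward L\"owenheim--Skolem theorem is derived from this.

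The language $\LD$, in which $\Di$ and the quantifiers are nested freely, is much
stronger. Hamkins and Wo\l oszyn \cite{HW} showed that on the class of graphs it
expresses connectedness, finiteness, countability, and many particular
uncountable cardinalities. They also considered an \emph{actuality operator},
which allows a formula to refer back to a model from inside its extensions.
With this operator, modal graph theory interprets truth in the universe of sets,
so its satisfaction relation is not definable in $\ZFC$. Their work leaves two
questions open.
\begin{enumerate}
\item Is actuality expressible in modal graph theory?
\item Does modal graph theory without actuality interpret set-theoretic truth,
or is its satisfaction relation definable?
\end{enumerate}
We answer both. The answer to the first is negative, and the proof is short.
The second depends on large cardinals, and we find the exact hypothesis. Let
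$\SC$ say that there are infinite cardinals $\kappa_0<\kappa_1<\dots$ such that
each $\kappa_{n+1}$ is $\kappa_n^+$-strongly compact. This holds if there are
infinitely many strongly compact cardinals, and it fails if there are only
finitely many measurable ones. We prove that modal satisfaction for graphs is
definable iff $\SC$ holds, and that otherwise set-theoretic truth is computably
reducible to it (Theorem~\ref{thm:main}). Moreover, $\SC$ is exactly what is
needed for $\LD$ to have a downward L\"owenheim--Skolem theorem. This can be
compared with Magidor's characterization of supercompactness by the
L\"owenheim--Skolem theorem for second-order logic \cite{Magidor}.

We follow the plan of \cite{SS}: find a bisimulation, or a stronger
model-theoretic language in which the modality is expressible, and transfer
the properties of that language to the modal one. In Section~\ref{sec:act}, a
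bisimulation answers the first question. In Section~\ref{sec:compact}, we
use ultraproducts to express the modality in infinitary languages under $\SC$.
The single step of that argument is known in several forms, see
\cite{MP,BTR,PS}.

Most of the work goes into the converse. A formula of $\LD$ has no direct way of
saying that a set remains unchanged in an extension. After some coding in
Section~\ref{sec:classes}, we show in Section~\ref{sec:gauges} that a failure of
compactness provides one. Below the first measurable cardinal this is the
phenomenon behind the Rabin--Keisler theorem (see \cite{CK}). Above it,
ultrapowers do enlarge the sets in question, and we use Todorcevic's walks on
ordinals \cite{Tod} to tell the old elements from the new ones.
In Section~\ref{sec:truth}, we interpret set theory and prove the main theorem.

\section{Preliminaries}

We work in Kelley--Morse set theory with choice. There, truth in $(V,\in)$ and
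all the satisfaction relations below exist as classes. \emph{Definable} always
means first-order definable in $(V,\in)$ without parameters. For formulations in
$\ZFC$, see Remark~\ref{rem:zfc}.

\paragraph{Modal languages}
Structures are nonempty, signatures are countable, and $A\subseteq B$ means
that $A$ is a substructure of $B$. Formulas of $\LD$ are built from atomic ones by
Boolean connectives, quantifiers, and $\Di$; as usual, $\Box$ is $\neg\Di\neg$.
Given a first-order theory $T$ and $A\in\Mod(T)$, quantifiers range over $A$, and
\[
A\mo\Di\vf(\bar a)\quad\text{iff}\quad
B\mo\vf(\bar a)\text{ for some }B\in\Mod(T)\text{ with }A\subseteq B.
\]
Satisfaction is invariant under isomorphisms. Hence, for models of $T$,
\begin{equation}\label{eq:down}
\text{if $(A,\bar a)$ embeds in $(B,\bar b)$ and $B\mo\Di\vf(\bar b)$, then
$A\mo\Di\vf(\bar a)$.}
\end{equation}
A submodel $A\subseteq B$ is \emph{$\LD$-elementary} iff the inclusion preserves
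all formulas of $\LD$.

\emph{Modal graph theory} is the case where $T$ says that $\sim$ is symmetric and
irreflexive. Thus subgraphs are always induced. By $N(v)$ we denote the set of
neighbours of $v$. A \emph{pointed} structure is a pair $(A,\bar a)$ with $\bar a$
a finite, possibly empty, tuple. A class of pointed graphs is \emph{hereditary}
iff it contains every pointed graph that embeds in one of its members.

The simplest form of \emph{actuality} is a predicate $@x$, which holds of the
elements of the model at which the evaluation of the formula began. This form
is enough for our negative result.

\paragraph{Strong compactness}
Let $\delta\le\kappa$ be uncountable cardinals. Following Bagaria and Magidor
\cite{BM}, $\kappa$ is \emph{$\delta$-strongly compact} iff every
$\kappa$-complete filter on any set extends to a $\delta$-complete ultrafilter.
This property persists when $\kappa$ is increased or $\delta$ is decreased.
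We use two known results. The first is Usuba's version \cite{Usuba} of a
theorem of Ketonen \cite{Ketonen}. The second follows from the theorem of Kunen
and Prikry \cite{KP} that, for regular $\nu$, every $\nu^+$-descendingly
incomplete ultrafilter is $\nu$-descendingly incomplete.

\begin{proposition}\label{prop:known}
Let $\delta$ be an uncountable cardinal.
\begin{enumerate}
\item A cardinal $\kappa\ge\delta$ is $\delta$-strongly compact iff every regular
$\nu\ge\kappa$ carries a uniform $\delta$-complete ultrafilter.
\item If $\nu$ is regular and $\nu^+$ carries a uniform $\delta$-complete
ultrafilter, then so does $\nu$.
\end{enumerate}
\end{proposition}

From now on, $\kappa_0=\omega$, and $\kappa_{n+1}$ is the least
$\kappa_n^+$-strongly compact cardinal, if there is one. By monotonicity, $\SC$
holds iff all the $\kappa_n$ exist. In this case we put $\lambda=\sup_n\kappa_n$.

If $\kappa_{n+1}$ exists, then $\kappa_{n+1}^+$ carries a uniform
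$\kappa_n^+$-complete ultrafilter, whose completeness is a measurable cardinal.
So there is a measurable cardinal in the interval $(\kappa_n^+,\kappa_{n+1}]$.
It follows that under $\SC$ the cardinal $\lambda$ is a strong limit, and for
every uncountable $\delta<\lambda$ there is a regular $\delta$-strongly compact
cardinal below $\lambda$.

\section{Bisimulations and actuality}\label{sec:act}

\begin{proposition}\label{prop:bisim}
Let $A,B\in\Mod(T)$, and let $Z$ be a family of finite partial injections from
$A$ to $B$ with the back-and-forth property. Assume that for every $p\in Z$, the
map $p$ extends to an embedding of $A$ into $B$, and $p^{-1}$ extends to an
embedding of $B$ into $A$. Then every $p\in Z$ preserves all formulas of $\LD$.
\end{proposition}

\begin{proof}
By induction on formulas. The two embeddings take care of atomic formulas and,
by (\ref{eq:down}), of formulas $\Di\vf$. The back-and-forth property takes care
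of quantifiers.
\end{proof}

\begin{theorem}\label{thm:act}
Actuality is not expressible in modal graph theory. In fact, there are two graphs
that satisfy the same sentences of $\LD$ and are distinguished by a sentence
with $@$.
\end{theorem}

\begin{proof}
For $i=0,1$, let $G_i$ consist of $\aleph_1$ disjoint edges and $\aleph_i$
isolated vertices. Let $Z$ be the family of isomorphisms between finite unions of
components of $G_0$ and of $G_1$. It has the back-and-forth property. To extend
$p\in Z$ or its inverse to an embedding, split the unused edges of the target
graph into two uncountable families. Send the remaining edges to the first
family, and the remaining isolated vertices to endpoints of distinct edges of the
second. By Proposition~\ref{prop:bisim}, $G_0$ and $G_1$ satisfy the same
sentences of $\LD$.

With $@$ one can say: in some extension, the relation ``$x$ and $y$ have a common
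non-actual neighbour'' is a bijection between the actual vertices that have no
actual neighbour and those that have one. This is true in $G_1$ and false in $G_0$.
\end{proof}

\begin{proposition}
No formula of $\LD$ expresses $|N(x)|=|N(y)|$ in all graphs.
\end{proposition}

\begin{proof}
Let $G_0\subseteq G_1\subseteq\dots$ each consist of two disjoint stars with
centres $a$ and $b$. Let the numbers of leaves be $\aleph_k,\aleph_k$ in $G_{2k}$
and $\aleph_k,\aleph_{k+1}$ in $G_{2k+1}$. It suffices to show that for every
$\vf$ and every $\bar c$ in $G_0$, the truth value of $\vf(\bar c)$ in $G_n$ is
eventually constant. We argue by induction on $\vf$. For $\Di\psi$, use
(\ref{eq:down}). For $\exists y\,\psi(\bar c,y)$, pick in $G_0$ a leaf of each star
outside $\bar c$. Up to an automorphism of $G_n$ fixing $\bar c$, every vertex is
one of these two leaves, a centre, or a member of $\bar c$. So the quantifier
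reduces to a finite disjunction that does not depend on $n$.
\end{proof}

\section{Modalities in infinitary languages}\label{sec:compact}

In this section, $T$ is an arbitrary first-order theory.

\paragraph{Expressing the modality}

\begin{lemma}\label{lem:step}
Let $\delta$ be regular and uncountable, let $\kappa$ be regular and
$\delta$-strongly compact, and put $\delta'=(2^\kappa)^+$. For every formula
$\vf(\bar x)$ of $L_{\delta,\delta}$ with $\bar x$ finite, there is a formula
$\vf'(\bar x)$ of $L_{\delta',\delta'}$ such that $A\mo\vf'(\bar a)$ iff $A$ has an
extension in $\Mod(T)$ satisfying $\vf(\bar a)$.
\end{lemma}

\begin{proof}
Call $(C,\bar c)$ \emph{bad} iff $C$ has no extension in $\Mod(T)$ satisfying
$\vf(\bar c)$. We claim that $(A,\bar a)$ is bad iff a bad pointed structure of
cardinality $<\kappa$ embeds in it. The `if' part is clear.

Suppose that no such structure embeds in $(A,\bar a)$. For $s\in[A]^{<\kappa}$,
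choose a model $B_s$ of $T$ that satisfies $\vf(\bar a)$ and extends the
substructure generated by $s$ and $\bar a$. The sets $\{s:s\supseteq t\}$, for
$t\in[A]^{<\kappa}$, generate a $\kappa$-complete filter. Extend it to a
$\delta$-complete ultrafilter $\cU$. Each $a\in A$ lies in $B_s$ for $\cU$-almost
all $s$, and this gives an embedding of $A$ into $\prod_sB_s/\cU$. Since \L o\'s's
theorem for $L_{\delta,\delta}$ holds for $\delta$-complete ultrafilters, the
ultraproduct satisfies $T$ and $\vf(\bar a)$. This proves the claim.

There are at most $2^\kappa$ bad pointed structures whose universe is a cardinal
below $\kappa$. For each of them, an existential quantification of its diagram
says that it embeds in $(A,\bar x)$. Let $\vf'$ be the conjunction of the
negations of these formulas.
\end{proof}

\begin{theorem}\label{thm:compact}
Assume $\SC$. Every formula $\vf$ of $\LD$ is equivalent on $\Mod(T)$ to a formula
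$\vf^\sharp$ of $L_{\delta,\delta}$, for some $\delta<\lambda$. The satisfaction
relation of $\LD$ on $\Mod(T)$ is first-order definable in $(V,\in)$ from $T$ and
its signature.
\end{theorem}

\begin{proof}
Let $\sharp$ fix atomic formulas and commute with connectives and quantifiers.
Put $(\Di\vf)^\sharp=(\vf^\sharp)'$, where Lemma~\ref{lem:step} is applied with
the least suitable $\delta$ and $\kappa$. These cardinals exist, and $\delta'$
stays below $\lambda$, by the properties of $\lambda$ noted above. The equivalence
follows by induction.

Satisfaction of infinitary formulas in set structures is definable, and the
construction of $\vf'$ involves no choices. So $\vf\mapsto\vf^\sharp$ is given by an
ordinary recursion on $\vf$ whose values are sets. Hence the relation
$A\mo\vf^\sharp(\bar a)$ is definable.
\end{proof}

\paragraph{Downward L\"owenheim--Skolem theorem}

\begin{theorem}\label{thm:LS}
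Let $\kappa$ be infinite, and assume that every formula of $\LD$ is equivalent on
$\Mod(T)$ to a formula of $L_{\kappa^+,\kappa^+}$. Then every subset $X$ of a model
$A$ of $T$ is contained in an $\LD$-elementary submodel of cardinality at most
$\max(|X|,2)^\kappa$. Under $\SC$, this holds with $\kappa=\lambda$.
\end{theorem}

\begin{proof}
Put $\mu=\max(|X|,2)^\kappa$. Let $\Phi$ consist of all first-order formulas and
all subformulas of the chosen equivalents. It has at most $\kappa$ members, each
with at most $\kappa$ free variables. Close $X$, in $\kappa^+$ steps, under
witnesses for the existential formulas in $\Phi$. As $\mu^\kappa=\mu\ge\kappa^+$,
the result has cardinality at most $\mu$. By the Tarski--Vaught argument it is a
$\Phi$-elementary submodel, so it satisfies $T$ and is $\LD$-elementary.
\end{proof}

\section{Modal classes of structures}\label{sec:classes}

For the converse it is convenient to use a language in which the modal operator
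also introduces new relations. We then translate this language into modal graph
theory. From now on, signatures are finite and relational. Functions and
constants are represented by their graphs.

\paragraph{Definitions}
Formulas of the language $\cE$ are built from atomic ones by Boolean connectives,
quantifiers, and operators $\Di_\rho$, where $\rho$ is a finite set of relation
symbols. The operator binds these symbols, and we rename bound symbols so as to
avoid clashes. For a $\sigma$-structure $W$,
\[
W\mo\Di_\rho\vf(\bar a)\quad\text{iff}\quad
\begin{array}{l}
W'\mo\vf(\bar a)\text{ for some $(\sigma\cup\rho)$-structure }W'\\
\text{whose $\sigma$-reduct extends }W.
\end{array}
\]
We write $\Box_\rho$ for $\neg\Di_\rho\neg$. No theory is imposed on $W'$. So the
truth of a formula depends only on the symbols that occur freely in it.

Let $U\notin\sigma$ be unary. For a $(\sigma\cup\{U\})$-structure $W$, let $W[U]$
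be the $\sigma$-structure induced on $U$.

\begin{definition}
A class $\cK$ of pointed $\sigma$-structures is \emph{modal} iff there is an
$\cE$-formula $\cK(U;\bar x)$ such that, for all $W$ and all $\bar a$ in $U^W$,
\[
W\mo\cK(U;\bar a)\quad\text{iff}\quad(W[U],\bar a)\in\cK.
\]
If $U^W$ is empty, the right-hand side is taken to be false.
\end{definition}

The elements outside $U$ serve as working space. We shall use the following
without comment. Any extension of $W[U]$ can be realized, up to isomorphism over
$W[U]$, as $W'[U]$ for some $W'\supseteq W$. Also, any structure in new symbols can
be placed on new elements outside $U$, leaving $W[U]$ unchanged. First-order
conditions on $W[U]$ are understood as relativized to $U$. Clearly, first-order
classes are modal, and modal classes are closed under Boolean operations and
quantifiers.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
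\item Let $\cK$ be a modal class of $\sigma$-structures, and let $\theta(y)$ be
$D(y)$ or $E(z,y)$, where $D,E\notin\sigma$. The property ``the $\sigma$-structure
induced on $\{y:\theta(y)\}$ is in $\cK$'' is modal.
\item Let $\theta(u,w)$ be atomic, possibly with further variables as parameters.
The property ``$y$ is reachable from $z$ by finitely many $\theta$-steps'' is modal.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Replace $U(y)$ by $U(y)\wedge\theta(y)$ throughout $\cK(U)$. By induction on
subformulas, this has the same effect as reinterpreting $U$ by the set that
$U\wedge\theta$ defines. At the modal step, we use that $U\wedge\theta$ keeps its
values on old elements and can be given arbitrary values on new ones.

2. Use the formula
\[
\Box_P\bigl(P(z)\wedge\forall u,w\in U\,(P(u)\wedge\theta(u,w)\to P(w))
\;\to\;P(y)\bigr).
\]
A path from $z$ to $y$ survives in every extension. If there is no path, take the
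trivial extension and let $P$ be the set of points reachable from $z$.
\end{proof}

\paragraph{Coding in graphs}
With a signature $\sigma$ we associate a tuple $\bar p$ of variables, called
\emph{parameters}. It consists of $d$ and, for each $k$-ary $R\in\sigma$, separate
variables $r^+,r^-,m_1,\dots,m_k$. Let $R^\pm(x_1,\dots,x_k)$ be the formula
\[
\exists t\,\exists u_1\dots u_k\,\Bigl(t\sim r^\pm\wedge
\bigwedge_{i}(u_i\sim t\wedge u_i\sim m_i\wedge u_i\sim x_i)\Bigr).
\]
The first-order formula $\Code_\sigma(\bar p)$ says the following. The parameters
are distinct and pairwise non-adjacent, no two of them have a common neighbour,
and $N(d)\ne\emptyset$. For every $R\in\sigma$ and every $\bar x$ in $N(d)$, exactly
one of $R^+(\bar x)$ and $R^-(\bar x)$ holds. If $G\mo\Code_\sigma(\bar p)$, let
$G^{\bar p}$ be the $\sigma$-structure on $N(d)$ in which $R$ is defined by $R^+$.

\begin{lemma}\label{lem:code}
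Let $G\mo\Code_\sigma(\bar p)$.
\begin{enumerate}
\item If $G\subseteq H$ and $H\mo\Code_\sigma(\bar p)$, then
$G^{\bar p}\subseteq H^{\bar p}$.
\item Let $B$ be a $(\sigma\cup\rho)$-structure whose $\sigma$-reduct extends
$G^{\bar p}$, with $B\cap G=N(d)$. Then there are $H\supseteq G$ and $\bar q$ such
that $H\mo\Code_{\sigma\cup\rho}(\bar p\bar q)$ and $H^{\bar p\bar q}=B$. Moreover,
the only vertices of $G$ that get new neighbours are parameters and members of
$N(d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Both $R^+$ and $R^-$ are existential, and they exclude each other in $H$.

2. Add the new elements of $B$ and join them to $d$. Add new vertices $\bar q$ as
parameters for $\rho$. For every $R\in\sigma\cup\rho$ and every tuple $\bar x$ in
$B$, add a \emph{gadget} of new vertices $t,u_1,\dots,u_k$. Join $t$ to $r^+$ if
$B\mo R(\bar x)$, and to $r^-$ otherwise. Join $u_i$ to $t$, $m_i$, and $x_i$.
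Add no other edges.

The parameters remain non-adjacent, their neighbourhoods remain disjoint, and now
$N(d)=B$. Consider witnesses $t,\bar u$ for $R^\pm(\bar x)$ in $H$, where $\bar x$
is in $B$. Every new edge between $N(r^\pm)$ and $N(m_i)$ lies inside a gadget. So
either $t,\bar u$ form a gadget, or all of them lie in $G$. In the first case, this
is the gadget for $R$ and $\bar x$. In the second, the $u_i$ have no new
neighbours, so $\bar x$ lies in $G$ and $G\mo R^\pm(\bar x)$. In both cases the sign
agrees with $B$.
\end{proof}

Starting from a star and $\sigma=\emptyset$, we see that every structure is coded by
a graph. Translate an $\cE$-formula $\vf$ of signature $\sigma$ into a formula
$\vf^\sigma$ of $\LD$ as follows. Replace $R$ by $R^+$, relativize quantifiers to
$N(d)$, and put
\[
(\Di_\rho\vf)^\sigma=\Di\,\exists\bar q\,
\bigl(\Code_{\sigma\cup\rho}(\bar p\bar q)\wedge\vf^{\sigma\cup\rho}\bigr).
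\]
By Lemma~\ref{lem:code} and induction on $\vf$, if $G\mo\Code_\sigma(\bar p)$ and
$\bar a$ is in $N(d)$, then
\begin{equation}\label{eq:transl}
G\mo\vf^\sigma(\bar p,\bar a)\quad\text{iff}\quad G^{\bar p}\mo\vf(\bar a).
\end{equation}

\begin{proposition}\label{prop:top}
Every hereditary modal class $\cK$ of pointed graphs is defined by a formula of
$\LD$. This formula is computable from $\cK(U;\bar x)$.
\end{proposition}

\begin{proof}
Write $E$ for the edge symbol in $\cK(U;\bar x)$, and put $\sigma=\{E,U\}$. Let
$\Psi(e,v,\bar x)$ say that in some extension there is $\bar p$ such that
$\Code_\sigma(\bar p)$ and $\cK(U;\bar x)^\sigma$ hold, and for all
$y,z\in N(e)\cup\{v\}$,
\[
y\sim d,\qquad U^+(y),\qquad E^+(y,z)\leftrightarrow y\sim z.
\]
We have to make sure that $N(e)\cup\{v\}$ contains the whole original graph. Let
$\Dom(v)$ be $\forall y\,(y=v\vee y\sim v)$, and let $\Theta(\bar x)$ be the
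disjunction of
\begin{gather*}
\exists v\,\bigl(\Dom(v)\wedge\Di\,\exists e\,\bigl(e\ne v\wedge e\not\sim v\wedge
\forall y\,(y=e\vee y=v\vee y\sim e)\wedge\Psi\bigr)\bigr),\\
\neg\exists v\,\Dom(v)\;\wedge\;\exists v\,\Di\,\exists e\,(\Dom(e)\wedge\Psi).
\end{gather*}

Suppose that $G\mo\Theta(\bar a)$. In either disjunct the witness $e$ cannot belong
to $G$. Hence $G\subseteq N(e)\cup\{v\}$, and this remains so in further
extensions. By $\Psi$ and (\ref{eq:transl}), $(G,\bar a)$ embeds in a member of
$\cK$. So it is in $\cK$.

Conversely, let $(G,\bar a)\in\cK$. Choose $v$ and add a new vertex $e$ as the
relevant disjunct requires. Then add a new vertex $d$ with $N(d)=G$, and apply
Lemma~\ref{lem:code} to code $G$, with $U$ interpreted by all of $G$. The vertex
$e$ gets no new neighbours, so $\Psi$ holds.
\end{proof}

\section{Sets that cannot grow}\label{sec:gauges}

\begin{definition}
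A \emph{gauge} is a modal class $\cK$ of structures with a distinguished unary
symbol $O$ such that $O^A=O^B$ whenever $A\subseteq B$ are both in $\cK$. The
\emph{capacity} of $A\in\cK$ is $|O^A|$. A gauge is \emph{unbounded} iff its
members have arbitrarily large capacities.
\end{definition}

\begin{example}\label{ex:omega}
The copies of $\omega$ with zero and successor, where $O$ is the whole universe,
form a gauge. Indeed, this class is given by first-order axioms together with the
requirement that every point be reachable from zero, and no member of it has a
proper extension in it. A description of $\omega$ by connectedness is already used
in \cite{HW}.
\end{example}

\paragraph{Two constructions}

\begin{lemma}\label{lem:max}
Let $\cK$ be a modal class whose signature contains $O$. Let $\cK^{\max}$ consist of
those $A\in\cK$ such that $O^B=O^A$ for every $B\in\cK$ extending $A$. Then
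$\cK^{\max}$ is a gauge.
\end{lemma}

\begin{proof}
We only have to check that $\cK^{\max}$ is modal. Consider
\[
\Di_{U'}\bigl(\cK(U)\wedge\cK(U')\wedge U\subseteq U'\wedge
\exists x\,(U'(x)\wedge O(x)\wedge\neg U(x))\bigr).
\]
Let $A=W[U]\in\cK$. If the formula holds in $W$, then there are
$A\subseteq A'\subseteq B$ with $B\in\cK$ and $O^B\not\subseteq A'$, so
$A\notin\cK^{\max}$. Conversely, suppose that $B\in\cK$ extends $A$ and
$O^B\neq O^A$. Amalgamate $W$ and $B$ over $A$, keep $U$ unchanged, and interpret
$U'$ by $B$. This witnesses the formula. So $\cK^{\max}$ is defined by $\cK(U)$
together with the negation of this formula.
\end{proof}

\begin{lemma}\label{lem:sum}
If the capacities of members of a gauge $\cK$ have supremum $\mu$, then some gauge
has a member of capacity at least $\mu$.
\end{lemma}

\begin{proof}
Add a binary symbol $E$. Call a structure a \emph{family} iff $E$ is an
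equivalence relation and each $E$-class induces a member of $\cK$. Families form a
modal class by Lemma~\ref{lem:basic}. If one family extends another, then the
$O$-part of the class of an old element does not change. Hence, in a family, the
classes of $x$ and $y$ have the same capacity iff some extension is a family and
carries a bijection between their $O$-parts. It follows that the class
$\mathcal S$ of families whose classes have pairwise distinct capacities is modal.

Let $A\in\mathcal S$ have one class of each capacity that occurs in $\cK$. An
extension of $A$ in $\mathcal S$ has no class disjoint from $A$, since the capacity
of such a class would be repeated. So it has the same $O$-part as $A$. Thus
$A\in\mathcal S^{\max}$, and $|O^A|\ge\mu$.
\end{proof}

\paragraph{Walks}
The next theorem is the main step. The use of walks in Lemma~\ref{lem:core} adapts
Todorcevic's proof that $\nu^+\not\to[\nu^+]^2_{\nu^+}$ for regular $\nu$
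\cite{Tod}. What we need in addition is that the argument still works in
extensions of the structure, which may be ill-founded.

\begin{theorem}\label{thm:walks}
For every gauge $\cK$ there is a gauge $\cK'$ with the following property. If $\cK$
has a member of infinite capacity $\delta$, and $\nu$ is an infinite regular
cardinal that carries no uniform $\delta^+$-complete ultrafilter, then $\cK'$ has a
member of capacity $\nu^+$.
\end{theorem}

\begin{proof}
Rename the distinguished symbol of $\cK$ as $\Delta$. Add new unary symbols
$D,O,F,S$, a binary symbol $<$, an $8$-ary symbol $\Emp$, and symbols for a constant
$\infty$ and for functions $\ev,\st,g$. Call a structure \emph{good} iff it
satisfies the following conditions.
\begin{enumerate}
\item[(G1)] The structure induced on $D$ in the signature of $\cK$ belongs to
$\cK$, and $\Delta\subseteq D$.
\item[(G2)] The relation $<$ linearly orders $O$ with greatest element $\infty$, and
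$S\subseteq O\setminus\{\infty\}$. The maps $\ev\colon F\times O\to\Delta$,
$\st\colon O\times O\to O$, and $g\colon O\to O$ are total.
\item[(G3)] If $\Emp(f_1,d_1,f_2,d_2,f_3,d_3,\alpha,\beta)$ holds, then there is no
$x\in O$ with $\alpha\le x<\beta$ and $\ev(f_i,x)=d_i$ for $i=1,2,3$.
\item[(G4)] If $y<z<\infty$, then $y\le\st(y,z)<z$, and finitely many applications
of $\st(y,\cdot)$ lead from $z$ to $y$.
\item[(G5)] If $\alpha\in S$ and $\alpha<z<\infty$, then there is $y_0<\alpha$ such
that $\st(y,z)=\st(\alpha,z)$ whenever $y_0\le y\le\alpha$.
\end{enumerate}
By Lemma~\ref{lem:basic}, good structures form a modal class.

In a good structure, call a set $X\subseteq O\setminus\{\infty\}$ \emph{large} iff
it is cofinal in $O\setminus\{\infty\}$ and closed under $\st$ and $g$. Call a point
$\xi$ of a good structure $A$ \emph{essential in} $A$ iff it belongs to every large
set of every good extension of $A$. This is expressed by
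\[
\Box_X\bigl(\text{the structure is good and $X$ is large}\;\to\;X(\xi)\bigr).
\]
So the class $\mathcal G$ of good structures in which every
$\xi\in O\setminus\{\infty\}$ is essential is modal. We put
$\cK'=\mathcal G^{\max}$. This is a gauge by Lemma~\ref{lem:max}.

Let $\delta$ and $\nu$ be as in the theorem. We define a structure $A$ whose
universe is the disjoint union of $D$, $O$, and $F$. On $D$ put a member of $\cK$
with $|\Delta|=\delta$. Let $O=\nu^++1$ with its usual order, so that
$\infty=\nu^+$. Let $F$ be the set of all functions from $O$ to $\Delta$, and let
$\ev$ be evaluation. Let $\Emp$ hold of all tuples of the appropriate sorts for
which the conclusion of (G3) is true.

Put $S=\{\alpha<\nu^+:\cf\,\alpha=\nu\}$. By Ulam's theorem (see \cite{Jech}), $S$
splits into $\nu^+$ stationary sets. So there is $g\colon\nu^+\to\nu^+$ that takes
each value on a stationary subset of $S$. Put $g(\infty)=\infty$.

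For limit $z<\nu^+$, fix a closed cofinal set $C_z\subseteq z$ of order type
$\cf\,z$, and let $C_{z+1}=\{z\}$. Put $\st(y,z)=\min(C_z\setminus y)$ if
$y<z<\nu^+$, and $\st(y,z)=z$ otherwise. Conditions (G1)--(G4) are immediate. For
(G5), let $\alpha\in S$ and $\alpha<z<\nu^+$. Then $C_z\cap\alpha$ is a proper
initial segment of $C_z$, so it has order type less than $\nu$ and is bounded in
$\alpha$. Any $y_0<\alpha$ above all its elements works. Thus $A$ is good.

\begin{lemma}\label{lem:cont}
Let $B\supseteq A$ be good, and let $\beta\in S\cup\{\infty\}$ be a point of $A$.
Then every $z\in O^B$ with $z<\beta$ is below some ordinal $\alpha<\beta$ of $A$.
\end{lemma}

\begin{proof}
Otherwise there is $z\in O^B$ with $\alpha\le z<\beta$ for all ordinals
$\alpha<\beta$. Since $\cK$ is a gauge, $\Delta^B=\Delta^A$. For $f\in F^A$, let
$c(f)\in\Delta^A$ be the value of $\ev(f,z)$ in $B$, and let $X_f$ be the set of
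ordinals $x<\beta$ with $f(x)=c(f)$.

The intersection of any three sets $X_{f_1},X_{f_2},X_{f_3}$ is unbounded in $\beta$.
Indeed, if it is contained in some $\alpha<\beta$, then
\[
\Emp(f_1,c(f_1),f_2,c(f_2),f_3,c(f_3),\alpha,\beta)
\]
holds in $A$, and hence in $B$. But then $z$ violates (G3).

Let $\cU$ consist of the subsets of $\beta$ that include some $X_f$. Every partition
of $\beta$ into at most $\delta$ pieces has a piece in $\cU$, as we see by letting
$f$ label the pieces. In particular, $\cU$ contains each subset of $\beta$ or its
complement. Since any three members of $\cU$ intersect, $\cU$ is an ultrafilter. By
the property of partitions it is $\delta^+$-complete, and all its members are
unbounded. Therefore it projects to a uniform $\delta^+$-complete ultrafilter on
$\cf\,\beta$, which is $\nu$ or $\nu^+$. This contradicts the choice of $\nu$ and
Proposition~\ref{prop:known}(2).
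\end{proof}

\begin{lemma}\label{lem:core}
Every $\xi<\nu^+$ is essential in $A$.
\end{lemma}

\begin{proof}
Let $B\supseteq A$ be good, and let $X$ be large in $B$. By Lemma~\ref{lem:cont} for
$\beta=\infty$, there is $h\colon\nu^+\to\nu^+$ such that $X$ meets the interval
$[\eta,h(\eta))$ of $B$ for every $\eta<\nu^+$. Choose $\alpha\in S^A$ that is closed
under $h$ and has $g(\alpha)=\xi$. By Lemma~\ref{lem:cont} for $\beta=\alpha$, the set
$X$ is cofinal in the set of all predecessors of $\alpha$ in $B$.

Take $z\in X$ above $\alpha$. By (G4), there is a finite sequence
$z=z_0>z_1>\dots>z_m=\alpha$ in $B$ with $z_{i+1}=\st(\alpha,z_i)$. Apply (G5) to
$z_0,\dots,z_{m-1}$, and choose $y\in X$ below $\alpha$ and at least as large as the
$m$ resulting bounds. Then $z_{i+1}=\st(y,z_i)$ for all $i<m$. As $X$ is closed under
$\st$, we get $\alpha\in X$. As it is closed under $g$, we get $\xi\in X$.
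\end{proof}

By Lemma~\ref{lem:core}, $A\in\mathcal G$. Let $B\in\mathcal G$ extend $A$. The set
$\nu^+=O^A\setminus\{\infty\}$ is closed under $\st$ and $g$, and it is cofinal in
$O^B\setminus\{\infty\}$ by Lemma~\ref{lem:cont}. So it is large in $B$. Every point
of $O^B\setminus\{\infty\}$ is essential in $B$, and therefore belongs to this set.
Thus $O^B=O^A$. We have shown that $A\in\cK'$, and its capacity is $\nu^+$.

Theorem~\ref{thm:walks} is proved.
\end{proof}

\begin{corollary}\label{cor:gauge}
If $\kappa_n$ exists, then some gauge has a member of capacity at least $\kappa_n$.
If $\SC$ fails, then there is an unbounded gauge.
\end{corollary}

\begin{proof}
For $n=0$, see Example~\ref{ex:omega}. Let $\cK$ have a member of capacity
$\delta\ge\kappa_n$. Suppose that a cardinal $\mu\ge\kappa_n^+$ is not
$\kappa_n^+$-strongly compact. By Proposition~\ref{prop:known}(1), some regular
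$\nu\ge\mu$ carries no uniform $\kappa_n^+$-complete ultrafilter, and hence no
uniform $\delta^+$-complete one. So $\cK'$ has a member of capacity $\nu^+>\mu$.

If $\kappa_{n+1}$ does not exist, this applies to all $\mu\ge\kappa_n^+$, and $\cK'$
is unbounded. If it exists, this applies to all $\mu$ with
$\kappa_n^+\le\mu<\kappa_{n+1}$. Then either $\cK'$ is unbounded, or its capacities
have supremum at least $\kappa_{n+1}$ and we use Lemma~\ref{lem:sum}.
\end{proof}

\section{Truth and compactness}\label{sec:truth}

\paragraph{Interpreting set theory}
An unbounded gauge lets us quantify over arbitrary new structures while keeping
the old ones fixed, as in V\"a\"an\"anen's sort logic \cite{Vaananen}. The
representation of sets by well-founded relations below is standard. It is also
the way in which truth is interpreted, with the help of actuality, in \cite{HW}.

\begin{theorem}\label{thm:hereditary}
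Assume that $\SC$ fails. Then every definable hereditary class of pointed graphs
is defined by a formula of $\LD$, which is computable from a set-theoretic
definition of the class.
\end{theorem}

\begin{proof}
Fix an unbounded gauge $\cK$. A \emph{box} is a member of $\cK$ together with a
well-founded relation $\varepsilon$ on $O$. Boxes form a modal class. Indeed, since
$O$ cannot grow within $\cK$, well-foundedness is expressed by
\[
\Box_P\bigl(\cK(U)\to\text{$P\cap O$ is empty or has an $\varepsilon$-minimal
element}\bigr).
\]
A point $a\in O$ \emph{denotes} the set $\pi(a)=\{\pi(b):b\mathrel{\varepsilon}a\}$.
Since $\cK$ is unbounded, every set is denoted in some box, and the same box can be
taken to denote all members of its transitive closure.

Take disjoint copies of the symbols for boxes, each with its own predicate $U_i$.
Write $O_i$ for the $O$-part of the $i$th structure, and let $\beta_m$ say that the
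first $m$ structures are boxes. If $W\subseteq W'$ both satisfy $\beta_m$, then they
have the same sets $O_1,\dots,O_m$, with the same denotations.

Let $\psi(x_1,\dots,x_k)$ be a formula of set theory, and assign one of the first $m$
boxes to each of its free variables. We construct an $\cE$-formula $\widehat\psi$ such
that, whenever $W\mo\beta_m$ and $a_1,\dots,a_k$ are points of the $O$-parts of the
assigned boxes,
\begin{equation}\label{eq:truth}
W\mo\widehat\psi(a_1,\dots,a_k)\quad\text{iff}\quad
V\mo\psi(\pi(a_1),\dots,\pi(a_k)).
\end{equation}
Two points of well-founded relations denote the same set iff they are related by a
bisimulation, and being a bisimulation is a first-order property. So, for $x$ in the
$i$th box and $y$ in the $j$th, we translate $x=y$ by
\[
\Di_Z\bigl(\beta_m\wedge Z(x,y)\wedge\text{$Z$ is a bisimulation between
$(O_i,\varepsilon_i)$ and $(O_j,\varepsilon_j)$}\bigr).
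\]
We translate $x\in y$ by saying that $x$ and some $\varepsilon_j$-predecessor of $y$
in $O_j$ denote the same set. The translation commutes with Boolean connectives. For
$\exists x\,\psi$, assign the box number $m+1$ to $x$, let $\rho$ consist of the
symbols of that box, and take
\[
\Di_\rho\bigl(\beta_{m+1}\wedge\exists x\in O_{m+1}\;\widehat\psi\,\bigr).
\]
Now (\ref{eq:truth}) follows by induction on $\psi$.

Let $\mathcal P$ be a definable hereditary class of pointed graphs. Consider the
following statement about $(W[U],\bar x)$.
\begin{quote}
In some extension there are a box, a function $f\colon U\to O_1$, and a point
$c\in O_1$ such that $\pi\circ f$ embeds the structure on $U$ into the graph $\pi(c)$,
and $(\pi(c),\pi(f(\bar x)))\in\mathcal P$.
\end{quote}
By (\ref{eq:truth}), this is expressed by an $\cE$-formula. If it holds, then
$(W[U],\bar x)$ embeds in a member of $\mathcal P$, and so it belongs to $\mathcal P$.
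Conversely, if $(W[U],\bar x)\in\mathcal P$, we add a box that denotes this graph and
its vertices. Thus $\mathcal P$ is modal, and Proposition~\ref{prop:top} applies. With
$\cK$ fixed, all the translations are computable.
\end{proof}

Atomic formulas define definable hereditary classes, and by (\ref{eq:down}) so do the
formulas $\Di\vf$. Therefore we know the exact expressive power of the language in
this case.

\begin{corollary}
Assume that $\SC$ fails. A class of pointed graphs is defined by a formula of $\LD$
iff it is obtained from definable hereditary classes by Boolean operations and
quantification over vertices.
\end{corollary}

\paragraph{The dichotomy}

\begin{theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\SC$ holds;
\item[(ii)] there is a cardinal $\kappa$ such that, for every first-order theory $T$,
each formula of $\LD$ is equivalent on $\Mod(T)$ to a formula of $L_{\kappa,\kappa}$;
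\item[(iii)] there is a cardinal $\mu$ such that every finite set of vertices of any
graph lies in an $\LD$-elementary subgraph of cardinality at most $\mu$;
\item[(iv)] the satisfaction relation of modal graph theory is definable;
\item[(v)] there is no computable map $\psi\mapsto\psi^*$ from sentences of set theory
to sentences of $\LD$ such that $V\mo\psi$ iff $\psi^*$ holds in the one-vertex graph;
\item[(vi)] for some definable cardinal $\mu$, no sentence of $\LD$ holds in exactly
the graphs of cardinality $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:compact}, (i) implies (ii) and (iv). By Theorem~\ref{thm:LS}, (ii)
implies (iii). By Tarski's theorem on the undefinability of truth, (iv) implies (v).
Also, (i) implies (vi). Indeed, the cardinal $(2^\lambda)^+$ is definable, and by
Theorem~\ref{thm:LS} every satisfiable sentence has a smaller model. It remains to
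refute (iii), (v), and (vi) when $\SC$ fails.

For (iii), fix $\mu$. By Corollary~\ref{cor:gauge}, some gauge $\cK$ has a member $A$
of capacity greater than $\mu$. Let $G^{\bar p}$ be $A$, with $U$ interpreted by the
whole universe. Let $H$ be an $\LD$-elementary subgraph of $G$ that contains $\bar p$.
By (\ref{eq:transl}) and Lemma~\ref{lem:code}(1), $H^{\bar p}[U]$ is a substructure of
$A$ that belongs to $\cK$. So it includes $O^A$, and $|H|>\mu$.

For (v), apply Theorem~\ref{thm:hereditary} to the class
$\{G:G\text{ is a graph and }\psi\}$. It is hereditary, being either the class of all
graphs or empty.

For (vi), apply Theorem~\ref{thm:hereditary} to the classes of graphs of cardinality
at most $\mu$ and of cardinality less than $\mu$.
\end{proof}

The \emph{L\"owenheim number} of a language is the least cardinal $\mu$ such that
every satisfiable sentence has a model of cardinality at most $\mu$.

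\begin{corollary}
Under $\SC$, the L\"owenheim number of modal graph theory is exactly $\lambda$.
\end{corollary}

\begin{proof}
Every sentence is equivalent to a sentence of $L_{\delta,\delta}$ with
$\delta<\lambda$. If it is satisfiable, the proof of Theorem~\ref{thm:LS} gives a model
of cardinality at most $2^\delta<\lambda$.

Given $n$, let $\cK$ be a gauge with a member of capacity at least $\kappa_n$. It is not
unbounded, since otherwise the argument above would refute (iii). Consider the graphs
whose vertices can be injected into the $O$-part of a member of $\cK$. This class is
hereditary, and it is modal, since the member of $\cK$ and the injection can be
introduced by one operator $\Di_\rho$. By Proposition~\ref{prop:top}, its complement
is defined by a sentence of $\LD$. That sentence is satisfiable, and all its models
have cardinality greater than $\kappa_n$.
\end{proof}

\begin{remark}\label{rem:zfc}
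Satisfaction of any single modal formula is definable in $\ZFC$, and our arguments give
the following. First, Theorem~\ref{thm:act} holds in $\ZFC$, as a scheme over sentences
of $\LD$. Second, $\ZFC+\SC$ proves that the definition in Theorem~\ref{thm:compact}
obeys the recursive clauses for modal satisfaction. Third, let $\cK$ be the gauge of
Example~\ref{ex:omega}, and compute $\psi^*$ from $\cK'$. Then, for each $\psi$, the
theory $\ZFC$ + ``there is no $\omega_1$-strongly compact cardinal'' proves that $\psi$
holds iff $\psi^*$ holds in the one-vertex graph. This applies in particular under
$V=L$. So, if $\ZFC$ is consistent with infinitely many strongly compact cardinals,
then it decides neither alternative of the second question in the Introduction.
\end{remark}

\begin{remark}
The results of Section~\ref{sec:compact} hold for all first-order theories, while the
converse has been proved here only for graphs. The coding of Section~\ref{sec:classes}
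is the only place where the particular theory matters. We do not know whether
Theorem~\ref{thm:main} holds with groups or fields in place of graphs.
\end{remark}

\end{document}
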